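\documentclass[prd,aps,nofootinbib,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A guaranteed flavor violating signal of the doubly charged scalars\\ of the littlest Higgs model at lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar triplet of the littlest Higgs model can give Majorana masses to neutrinos. Pairs of its doubly charged member then decay into four charged leptons, and the events that violate lepton flavor have no irreducible Standard Model background. Their rate has been computed at benchmark points and in scans, but it depends on many unknown parameters.

We prove lower bounds on this rate that hold for all gauge mixing angles and all Yukawa matrices compatible with neutrino oscillations. At Born level and leading order in $v^2/f^2$ we find the exact minimum of $\sigma(e^+e^-\to\phi^{++}\phi^{--})$. For either mass ordering, any lightest neutrino mass and any CP phases, at least $2/5$ of the four lepton events violate flavor. At least $1/5$ of them do so with one like sign pair made only of electrons and muons. These constants cannot be raised to $0.41$ and $0.21$. The bounds also hold in the minimal type II seesaw model.
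\end{abstract}
\maketitle

\section{Introduction}

A complex scalar triplet links neutrino masses to collider physics, because one Yukawa matrix fixes both the Majorana mass matrix and the leptonic decays of the doubly charged scalar. The littlest Higgs model \cite{lh} contains such a triplet among its pseudo Goldstone bosons \cite{hlms}.

\c{C}a\u{g}{\i}l \cite{cagil,cagil2} proposed flavor violating four lepton events from $e^+e^-\to\phi^{++}\phi^{--}$ as a background free signal of this model. That study uses $f=1$~TeV, three pairs of gauge mixing angles and a Yukawa matrix nearly proportional to the identity, for which $2/3$ of the events violate flavor. A realistic Yukawa matrix gives branching ratios that depend strongly on the unknown neutrino mass scale and Majorana phases \cite{br}. In the type II seesaw model, later work has included $t$ channel lepton exchange \cite{dev,gluza}, simulated benchmark points at a muon collider \cite{li}, and shown numerically that flavor violating four lepton rates can be large \cite{mandal}. The closest recent result is a scan by Ghosh, Sahoo and Taufika \cite{ghosh}, at best fit mixing angles and lightest mass up to $0.1$~eV. It finds that the $\mu\tau$ mode reaches $74\%$ and all $\tau$ modes together reach $85\%$.

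These studies leave open how small the signal can become when all parameters vary together. Here we answer this question analytically, to within a few percent. Let $\sqrt S$ be the collision energy, $\beta=\sqrt{1-4M_\phi^2/S}$, and $B_{ll}$ the total dilepton branching ratio of $\phi^{++}$. We show that the cross section for flavor violating four lepton events obeys
\begin{equation}\label{main}
\sigma_{\rm LFV}\ \ge\ \frac25\,B_{ll}^2\,\sigma_{\min},\qquad
\sigma_{\min}>0.979\,\frac{\pi\alpha^2\beta^3}{6c_W^4S},
\end{equation}
for all gauge mixing angles and all allowed neutrino parameters. Half of this bound is guaranteed in a class of events where both scalar masses are measured from electrons and muons alone. To our knowledge neither the production bound nor the flavor bounds have been proved before.

\section{Littlest Higgs Model}

The model is an $SU(5)/SO(5)$ sigma model with field $\Sigma=e^{2i\Pi/f}\Sigma_0$. Its gauge group $[SU(2)\otimes U(1)]^2$ breaks to the electroweak group at the scale $f$. We write the $SU(2)$ couplings as $g_1=g/s$, $g_2=g/c$ and the $U(1)$ couplings as $g_1'=g'/s'$, $g_2'=g'/c'$, with $s^2+c^2=s'^2+c'^2=1$. The heavy neutral vectors and the triplet have masses \cite{hlmw}
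\begin{equation}\label{masses}
M_{Z_H}^2=\frac{g^2f^2}{4s^2c^2},\qquad
M_{A_H}^2=\frac{g'^2f^2}{20s'^2c'^2},\qquad
M_\phi^2=\frac{2M_H^2f^2}{v^2\,[1-(4v'f/v^2)^2]},
\end{equation}
where $v=246$~GeV and $v'$ is the triplet expectation value. With $M_H=125$~GeV, pair production requires
\begin{equation}\label{thr}
S>8M_H^2f^2/v^2>2f^2 .
\end{equation}

The signs of the heavy vector couplings matter below, so we derive them. The light and heavy $SU(2)$ fields are $W=sW_1+cW_2$ and $W'=-cW_1+sW_2$. A field that carries a fraction $x$ of its charge under the first factor couples to
\begin{equation}\label{frac}
x\,g_1W_1+(1-x)\,g_2W_2=g\Big[W-\frac{x-s^2}{sc}\,W'\Big].
\end{equation}
The same formula with $g',s',c'$ holds for the $U(1)$ fields. Lepton doublets have $x=1$ for $SU(2)$. For $U(1)$ all leptons have $x=3/5$, as in Refs.~\cite{cagil,csaki}. This is the value for which the coupling (\ref{yuk}) below respects both $U(1)$ factors \cite{hlms}.

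The triplet couples as a field with $x=1/2$ in both sectors. Indeed, the kinetic term of $\Sigma$ is invariant under the automorphism that fixes the $SO(5)$ generators and reverses the broken ones, and hence $\Pi$. A vertex with two $\Pi$ fields and one vector therefore contains only the gauge field component along the unbroken generators. This component is $\frac12(g_1W_1+g_2W_2)$, or its $U(1)$ analogue, and the unbroken gauge symmetry makes the coupling minimal.\footnote{As printed, the vertex tables of Ref.~\cite{cagil2} agree with Eq.~(\ref{frac}) for $Z_H$ exchange but give the opposite sign for $A_H$ exchange. The sign used here gives the required high energy limit $\sum_j g_j'^2\,{\cal Y}_j(e)\,{\cal Y}_j(\phi)/S$, where ${\cal Y}_j$ are the shares of hypercharge just described.}

The Yukawa interaction and the widths it induces are \cite{hlms}
\begin{equation}\label{yuk}
{\cal L}=Y_{ij}\,l_{Li}^TC^{-1}l_{Lj}\,\phi^{++}+{\rm h.c.}+\dots,\qquad
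\Gamma(\phi^{++}\to l_i^+l_j^+)=(2-\delta_{ij})\frac{|Y_{ij}|^2M_\phi}{8\pi}.
\end{equation}
The neutrino mass matrix is $Yv'$. We rescale it to ${\cal M}=U^*{\rm diag}(m_1,m_2,m_3)\,U^\dagger$ with $\sum_km_k^2=1$, where $U$ is the lepton mixing matrix in the standard parametrization. The six dilepton modes then share $B_{ll}$ in the proportions
\begin{equation}
b_{ij}=(2-\delta_{ij})|{\cal M}_{ij}|^2,\qquad \sum_{i\le j}b_{ij}=1 .
\end{equation}
We keep $B_{ll}$ as an explicit factor, so nothing is assumed about other decay modes. It is close to one when the Yukawa couplings dominate the width, which is the regime in which the four lepton signal was proposed.

From oscillation data we use only
\begin{equation}\label{box}
0.27\le s_{12}^2\le0.35,\quad 0.020\le s_{13}^2\le0.025,\quad 0.43\le s_{23}^2\le0.60,\quad
0<\frac{\Delta m_{21}^2}{|\Delta m_{3\ell}^2|}\le\frac1{30},
\end{equation}
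with $\ell=1$ for normal ordering (NO) and $\ell=2$ for inverted ordering (IO). This region contains the $3\sigma$ ranges of both variants of the NuFit-6.0 analysis for both orderings \cite{nufit}. The lightest mass, the Dirac phase $\delta$ and the Majorana phases are arbitrary.

Our approximations are those of Ref.~\cite{cagil}: tree level, narrow scalar resonances and leading order in $v^2/f^2$. Charged lepton masses are neglected. By Eq.~(\ref{thr}), $M_Z^2/S$ is itself of order $v^2/f^2$, so the production amplitude is evaluated with unbroken electroweak symmetry. No further approximation is made.

\section{Results and Discussions}

\subsection{$e^+e^-\to\phi^{++}\phi^{--}$}

Define
\begin{equation}
\sigma_0=\frac{\pi\alpha^2\beta^3}{6S},\qquad n=1-\frac{g^2f^2}{S},\qquad n'=1-\frac{g'^2f^2}{5S},\qquad
\kappa=\frac12\Big(1+\sqrt{1-\frac1{25n'}}\,\Big).
\end{equation}
Since $g^2<0.44$ and $g'^2<0.14$, Eq.~(\ref{thr}) gives $0.78<n<1$ and $0.98<n'<1$, and so $0.979<\kappa^2<1$. Let $z$ be the cosine of the angle between $e^-$ and $\phi^{--}$.

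{\it For all $s$, $s'$ and $Y$, and for any widths of $Z_H$ and $A_H$, the unpolarized cross section satisfies}
\begin{equation}\label{floor}
\frac{d\sigma}{dz}\ge\frac34(1-z^2)\,\sigma_{\min},\qquad
\sigma\ge\sigma_{\min}\equiv\frac{\kappa^2\sigma_0}{c_W^4}.
\end{equation}
{\it With tree level propagators, $\sigma_{\min}$ is the exact infimum over $s$, $s'$ and $Y$.}

To prove this we first compute the amplitude. Let $p_1,p_2$ be the momenta of $e^-,e^+$ and $k$ that of $\phi^{--}$. Each vector exchange is proportional to $\bar v(p_2)\,k\!\!\!/\,P_{L,R}\,u(p_1)$. The Yukawa vertex has strength $2Y_{ej}$, so lepton exchange adds
\begin{equation}
\frac{4(YY^\dagger)_{ee}}{t}\,\bar v(p_2)\,k\!\!\!/\,P_L\,u(p_1),\qquad
t=(p_1-k)^2=-\frac S4\,D,\qquad D=1+\beta^2-2\beta z .
\end{equation}
With $\xi=2(YY^\dagger)_{ee}/(\pi\alpha)$ the sum is
\begin{equation}
{\cal A}=\frac{2e^2}{S}\,\bar v(p_2)\,k\!\!\!/\,\Big[Q_RP_R+\Big(Q_L-\frac{\xi}{D}\Big)P_L\Big]u(p_1),\qquad
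Q_R=\frac{F'}{c_W^2},\qquad Q_L=\frac{F}{2s_W^2}+\frac{F'}{2c_W^2}.
\end{equation}
Here $F$ and $F'$ add the heavy vector to the light one in the $SU(2)$ and $U(1)$ sectors. By Eq.~(\ref{frac}) each has the form
\[
1+\frac{(x-s^2)(\frac12-s^2)}{s^2c^2}\,\frac{S}{S-M^2+iM\Gamma}.
\]
We insert the masses (\ref{masses}) and set $y=c^2-s^2$, $y'=c'^2-s'^2$. The terms quadratic in $y$ and $y'$ cancel in the numerators, leaving
\begin{equation}\label{FF}
F=\frac{n+y+i\gamma}{n-y^2+i\gamma},\qquad F'=\frac{n'+y'/5+i\gamma'}{n'-y'^2+i\gamma'},
\end{equation}
where $\gamma=(1-y^2)M_{Z_H}\Gamma_{Z_H}/S$ and $\gamma'=(1-y'^2)M_{A_H}\Gamma_{A_H}/S$. The two chiralities do not interfere, and $|\bar v\,k\!\!\!/\,P_{L,R}\,u|^2=S^2\beta^2(1-z^2)/4$. Hence
\begin{equation}\label{dsig}
\frac{d\sigma}{dz}=\frac34(1-z^2)\,\sigma_0\Big[\,|Q_R|^2+\Big|Q_L-\frac{\xi}{D}\Big|^2\Big].
\end{equation}

The right handed term contains neither $t$ channel nor $SU(2)$ exchange, a feature familiar from polarization studies of $W$ and chargino pairs \cite{pol}. It is thus enough to show $|F'|\ge\kappa$. If $y'^2\le n'$, we use $\kappa(1-\kappa)=1/(100n')$ to write
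\begin{equation}\label{square}
n'+\frac{y'}5-\kappa\,(n'-y'^2)=\kappa\Big(y'+\frac1{10\kappa}\Big)^2\ge0 .
\end{equation}
If $y'^2>n'$, then $|n'-y'^2|\le1-n'\le n'-\frac15\le n'+y'/5$, because $n'\ge3/5$. In both cases $n'+y'/5\ge\kappa\,|n'-y'^2|$. Since $\kappa<1$, it follows that
\[
(n'+y'/5)^2+\gamma'^2\ge\kappa^2\big[(n'-y'^2)^2+\gamma'^2\big],
\]
which proves Eq.~(\ref{floor}).

For the infimum, set $\gamma=\gamma'=0$ and $y'=-1/(10\kappa)$, so that $F'=\kappa$. As $y$ decreases from $-n$ to $-\sqrt n$, $F$ falls continuously from $0$ to $-\infty$. Some $y$ therefore gives $F=-\kappa s_W^2/c_W^2$, that is $Q_L=0$. At this point $\sigma\to\sigma_{\min}$ as $\xi\to0$, for any flavor structure of $Y$. For $f=1$~TeV and $\sqrt S=3$~TeV the point is $s/s'\simeq0.99/0.74$.

The bound is a property of the charge assignment. If the leptons were charged under one $U(1)$ only, $F'$ would have the same form as $F$, and both could vanish together. For $x=3/5$ the zero of $F'$ lies far below the pair threshold. The proof of the inequality needs only $n'\ge3/5$, or $\sqrt S\gtrsim f/4$, so it tolerates large corrections to the formula for $M_\phi$.

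Integrating Eq.~(\ref{dsig}) with $D$ as the variable gives the cross section at any parameter point:
\begin{equation}\label{total}
\sigma=\sigma_0\big[\,|Q_R|^2+|Q_L|^2-2\xi J_1\,{\rm Re}\,Q_L+\xi^2J_2\big],
\end{equation}
\[
J_1=\frac{3\,[2\beta(1+\beta^2)-(1-\beta^2)^2L]}{16\beta^3},\qquad
J_2=\frac{3\,[(1+\beta^2)L-2\beta]}{8\beta^3},\qquad L=\ln\frac{1+\beta}{1-\beta}.
\]
Lepton exchange is omitted in Refs.~\cite{cagil,cagil2}. It dominates at unit Yukawa coupling, where $\xi\simeq81$.

The minimal type II seesaw model is the case $F=F'=1$, and it obeys Eq.~(\ref{floor}) with $\kappa=1$. With $\alpha=1/128$, $s_W^2=0.231$, $\xi=0$, $M_\phi=700$~GeV and $\sqrt S=1.5$~TeV, Eq.~(\ref{total}) gives $2.46$~fb, consistent with the $2.4$~fb of Ref.~\cite{gluza}. For muon beams one only replaces $(YY^\dagger)_{ee}$ by $(YY^\dagger)_{\mu\mu}$.

\subsection{$\phi^{++}\phi^{--}\to l_i^+l_j^+l_k^-l_m^-$}

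A four lepton event conserves all three flavor numbers exactly when the two scalars decay into conjugate modes. The fraction of flavor violating events is therefore
\begin{equation}
P_{\rm LFV}=1-\sum_{i\le j}b_{ij}^2 .
\end{equation}
We call an event {\it tagged} if exactly one of its like sign pairs contains no $\tau$. Such an event violates $\tau$ number. The invariant mass and the recoil mass of that pair both equal $M_\phi$, so no $\tau$ momentum has to be reconstructed. The tagged fraction is
\begin{equation}
P_{\rm tag}=2b_0(1-b_0),\qquad b_0=b_{ee}+b_{e\mu}+b_{\mu\mu}.
\end{equation}

{\it Throughout the region (\ref{box}), for both orderings, any lightest mass and any phases,}
\begin{equation}\label{flav}
b_{\mu\tau}\le\frac34,\qquad P_{\rm LFV}\ge\frac25,\qquad b_0>0.113,\qquad P_{\rm tag}>\frac15 .
\end{equation}
The proof has four steps.

\medskip\noindent{\it 1. Row sums.} The sums
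\[
r_i=\sum_j|{\cal M}_{ij}|^2=\sum_k|U_{ik}|^2m_k^2
\]
do not depend on the Majorana phases, as is well known \cite{br}. For NO,
\[
(m_1^2,m_2^2,m_3^2)=m_1^2\,(1,1,1)+\Delta m_{21}^2\,(0,1,30)+(\Delta m_{31}^2-30\Delta m_{21}^2)\,(0,0,1),
\]
and for IO,
\[
(m_1^2,m_2^2,m_3^2)=m_3^2\,(1,1,1)+\Delta m_{21}^2\,(29,30,0)+(|\Delta m_{32}^2|-30\Delta m_{21}^2)\,(1,1,0).
\]
All coefficients are nonnegative by Eq.~(\ref{box}). The normalized spectrum thus lies in a triangle with vertices
\begin{equation}\label{vert}
{\rm NO}:\ \frac{(1,1,1)}3,\ \frac{(0,1,30)}{31},\ (0,0,1);\qquad
{\rm IO}:\ \frac{(1,1,1)}3,\ \frac{(29,30,0)}{59},\ \frac{(1,1,0)}2 .
\end{equation}
An inequality that is linear in the $m_k^2$ needs to be checked only at these vertices. Equation~(\ref{box}) implies $|U_{e3}|^2\le0.025$ and $0.39\le|U_{\mu3}|^2,|U_{\tau3}|^2\le0.59$. Together with $\sum_k|U_{ik}|^2=1$ this gives
\begin{equation}\label{rows}
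{\rm NO}:\ r_e\le\frac13,\quad \frac13\le r_\mu,r_\tau\le\frac23;\qquad
{\rm IO}:\ r_e\le\frac{30}{59},\quad \frac15\le r_\mu,r_\tau\le\frac13 .
\end{equation}
Now $b_{ii}\le r_i$ and $b_{ij}\le2\min(r_i,r_j)$. So every $b_{ij}$ is at most $2/3$, with the possible exception of $b_{\mu\tau}$ for NO.

\medskip\noindent{\it 2. The $\mu\tau$ mode for NO.} Put
\[
p=b_{\mu\tau},\qquad X=b_{\mu\mu}+b_{\tau\tau},\qquad E=b_{ee}+b_{e\mu}+b_{e\tau},
\]
so that $p+X+E=1$ and $E\ge r_e$. We claim that
\begin{equation}\label{key}
\sqrt p\le\sqrt X+\sqrt{2E}.
\end{equation}
Take the unit vector $w=(0,c_{23},-s_{23})^T$. The components of $U^\dagger w$ have moduli $(s_{12},c_{12},0)$, so $\|{\cal M}w\|^2=s_{12}^2m_1^2+c_{12}^2m_2^2$. Therefore
\begin{equation}\label{reactor}
r_e-\|{\cal M}w\|^2=s_{13}^2\Delta m_{31}^2-(c_{12}^2-s_{12}^2c_{13}^2)\,\Delta m_{21}^2\ge(0.60-0.47)\,\Delta m_{21}^2>0 .
\end{equation}
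This is where the measured size of $\theta_{13}$ is needed.

Let $N$ be the $2\times2$ block of ${\cal M}$ in the $\mu,\tau$ sector, with singular values $\nu_+\ge\nu_-$. As $w$ has no electron component, $\nu_-\le\|{\cal M}w\|\le\sqrt E$. Write $a=|{\cal M}_{\mu\mu}|$ and $d=|{\cal M}_{\tau\tau}|$. Then
\[
\nu_+^2+\nu_-^2=a^2+d^2+p,\qquad \nu_+\nu_-=|\det N|\ge\frac p2-ad .
\]
It follows that
\[
(\nu_++\nu_-)^2\ge2p+(a-d)^2\ge2p,\qquad (\nu_+-\nu_-)^2\le(a+d)^2\le2X .
\]
Thus $2\nu_-\ge\sqrt{2p}-\sqrt{2X}$, which proves Eq.~(\ref{key}). The Cauchy--Schwarz inequality then gives $p\le3(X+E)=3(1-p)$, or $b_{\mu\tau}\le3/4$.

\medskip\noindent{\it 3. The flavor violating fraction.} Let $b$ be the largest of the six $b_{ij}$. If $b\le1/2$, then $\sum b_{ij}^2\le b\le1/2$. If $1/2\le b\le2/3$, then $\sum b_{ij}^2\le b^2+(1-b)^2\le5/9$. Both values are below $3/5$.

In the remaining case, step 1 shows that the ordering is normal and $b=p>2/3$. By Eq.~(\ref{key}), $p$ lies between $X+E$ and $(\sqrt X+\sqrt{2E})^2$. The function
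\[
h(q)=q^2+X^2+E^2-3(qX+qE+XE)
\]
is convex in $q$. At the ends of this interval it takes the values
\begin{equation}
h(X+E)=-X^2-E^2-7XE,\qquad h\big((\sqrt X+\sqrt{2E})^2\big)=-\big(X+\sqrt{2XE}-E\big)^2 .
\end{equation}
Hence $h(p)\le0$. But $2h(p)=5(p^2+X^2+E^2)-3(p+X+E)^2$, so
\[
\sum_{i\le j}b_{ij}^2\le p^2+X^2+E^2\le\frac35 .
\]
This proves $P_{\rm LFV}\ge2/5$.

\medskip\noindent{\it 4. The tagged fraction.} From the definitions,
\begin{equation}\label{b0}
b_0=1-2r_\tau+|{\cal M}_{\tau\tau}|^2,\qquad 0\le|{\cal M}_{\tau\tau}|^2\le r_\tau .
\end{equation}
Equation~(\ref{rows}) gives $b_0\le4/5$ for both orderings and $b_0\ge1/3$ for IO. It remains to bound $b_0$ from below for NO.

Let $\rho_k=|U_{\tau k}|^2$ and $\rho=\rho_3$. In the region (\ref{box}),
\[
\rho\le0.56,\qquad \rho_1\ge(s_{12}s_{23}-c_{12}c_{23}s_{13})^2\ge(0.340-0.102)^2>\frac1{20}.
\]
We remove the Majorana phases by the triangle inequality, as in Ref.~\cite{grimus}: $\rho\,m_3\le|{\cal M}_{\tau\tau}|+\rho_1m_1+\rho_2m_2$. For any $\lambda>0$, the Cauchy--Schwarz inequality gives
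\[
\rho^2m_3^2\le\Big(1+\frac{1-\rho}{\lambda}\Big)\Big[|{\cal M}_{\tau\tau}|^2+\lambda(\rho_1m_1^2+\rho_2m_2^2)\Big].
\]
We choose $\lambda=3\rho/[2(1-\rho)]$ and substitute in Eq.~(\ref{b0}):
\begin{equation}
b_0\ge A(\rho)\,m_3^2+\sum_{k=1,2}\big[1-(2+\lambda)\rho_k\big]m_k^2,\qquad
A(\rho)=1-2\rho+\frac{3\rho^3}{2-\rho+2\rho^2}.
\end{equation}
The right side is linear in the $m_k^2$. Using $(2+\lambda)(\rho_1+\rho_2)=2-\rho/2$ and $\rho_1>1/20$, its values at the three NO vertices (\ref{vert}) are at least
\begin{equation}\label{three}
\frac{A+\rho/2}{3},\qquad \frac{30A-1+\rho/2+(2+\lambda)/20}{31},\qquad A .
\end{equation}
Since $2-\rho+2\rho^2\ge15/8$, we have for $0<\rho\le0.56$
\[
\frac{dA}{d\rho}=-2+\frac{3\rho^2(6-2\rho+2\rho^2)}{(2-\rho+2\rho^2)^2}\le-2+\frac{18\,(0.56)^2}{(15/8)^2}<-0.39 .
\]
Also $A(0.56)>0.1348$, so $A>0.1348+0.39\,(0.56-\rho)$. The first entry of Eq.~(\ref{three}) therefore exceeds $0.117$, and the third exceeds $0.134$. The second decreases with $\rho$, because $d\lambda/d\rho<8$. At $\rho=0.56$, where $\lambda>1.9$, it exceeds $(4.044-1+0.28+0.195)/31>0.113$.

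Thus $0.113<b_0\le0.8$, and $P_{\rm tag}>2\,(0.113)(0.887)>1/5$. This completes the proof of Eq.~(\ref{flav}).

\medskip
{\it The constants in Eq.~(\ref{flav}) are nearly optimal.} First take $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=0.5$, $\delta=3\pi/2$ and $m_k^2=(0.50,0.53,1.50)/2.53$. Choose the Majorana phases so that $m_1$ and $m_2$ enter with the sign opposite to $m_3$. Then
\begin{align*}
|{\cal M}_{ee}|&=c_{13}^2(c_{12}^2m_1+s_{12}^2m_2)+s_{13}^2m_3,\\
2|{\cal M}_{\mu\tau}|&=(s_{12}^2+c_{12}^2s_{13}^2)\,m_1+(c_{12}^2+s_{12}^2s_{13}^2)\,m_2+c_{13}^2m_3 .
\end{align*}
This gives $b_{ee}=0.2077$ and $b_{\mu\tau}=0.7400$, and so $P_{\rm LFV}<0.41$.

Next take $s_{12}^2=0.27$, $s_{13}^2=0.020$, $s_{23}^2=0.43$, $\delta=0$ and $m_k^2=(1,2,31)/34$, so that $\rho_k=(0.0623,0.3791,0.5586)$. Choose the Majorana phases to give $|{\cal M}_{\tau\tau}|=\rho_3m_3-\rho_1m_1-\rho_2m_2$. Then $b_0=0.1187$ and $P_{\rm tag}<0.21$.

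{\it No positive bound exists if events with a $\tau$ are discarded.} Take $m_k\propto|U_{\tau k}/U_{ek}|$ and choose the Majorana phases so that $m_kU_{ek}^*\propto U_{\tau k}$. Unitarity then gives ${\cal M}_{ee}={\cal M}_{e\mu}=0$, which is the texture $A_1$ of Ref.~\cite{fgm}. For $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=0.47$ and $\delta=4\pi/3$ one finds $m_k^2\propto(0.279,0.969,23.56)$. The ratio $\Delta m_{21}^2/\Delta m_{31}^2=0.0296$ agrees with the data. At this point the only final state without a $\tau$ is $\mu^+\mu^+\mu^-\mu^-$, which conserves flavor.

The bounds (\ref{flav}) do not depend on how the scalars are produced. They apply equally to the channel $e^+e^-\to Z_L\phi^{++}\phi^{--}$ of Ref.~\cite{cagil} and to hadron colliders.

\subsection{$e^+e^-\to l_i^+l_j^+l_k^-l_m^-$}

The signal cross sections are $\sigma B_{ll}^2P_{\rm LFV}$ and $\sigma B_{ll}^2P_{\rm tag}$. Equations~(\ref{floor}) and (\ref{flav}) therefore give Eq.~(\ref{main}) and its tagged counterpart:
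\begin{equation}\label{final}
\sigma_{\rm LFV}\ge\frac25B_{ll}^2\,\sigma_{\min},\qquad
\sigma_{\rm tag}\ge\frac15B_{ll}^2\,\sigma_{\min},\qquad
\sigma_{\min}>20.6\ {\rm fb}\times\beta^3\,\frac{{\rm TeV}^2}{S}.
\end{equation}
The number uses $\alpha=1/128$ and $s_W^2=0.231$. The production minimum can be approached for any flavor structure. Hence the infimum of $\sigma_{\rm LFV}/(B_{ll}^2\sigma_{\min})$ lies between $0.40$ and $0.41$, and that of $\sigma_{\rm tag}/(B_{ll}^2\sigma_{\min})$ lies between $0.20$ and $0.21$. Further constraints, such as precision electroweak data or $\mu\to e\gamma$, only remove parameter points and cannot weaken the bounds.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
beams, $\sqrt S$ & luminosity & $M_\phi$ (TeV) & $\sigma_{\min}$ (fb) & flavor violating events & tagged events\\
\hline\hline
$e^+e^-$, 3 TeV & 5 ab$^{-1}$ & 0.72 & 1.54 & 3090 & 1545\\
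$e^+e^-$, 3 TeV & 5 ab$^{-1}$ & 1.2 & 0.494 & 988 & 494\\
$e^+e^-$, 3 TeV & 5 ab$^{-1}$ & 1.4 & 0.105 & 211 & 105\\
\hline
$\mu^+\mu^-$, 10 TeV & 10 ab$^{-1}$ & 3.6 & 0.0688 & 275 & 137\\
$\mu^+\mu^-$, 10 TeV & 10 ab$^{-1}$ & 4.5 & 0.0170 & 68 & 34\\
\hline
\end{tabular}
\caption{Lower bounds from Eq.~(\ref{final}) for unpolarized beams, rounded down. The numbers of produced events are to be multiplied by $B_{ll}^2$.}\label{tab}
\end{center}
\end{table}

Table~\ref{tab} lists the resulting yields. The first row corresponds to $f=1$~TeV and is shown for comparison with Ref.~\cite{cagil}. Its mass is below the expected LHC limit of $970$~GeV found for the type II seesaw model in Ref.~\cite{ghosh}. The fourth row corresponds to $f=5$~TeV. The bounds come entirely from right handed beam leptons, so an electron polarization of $+80\%$ multiplies them by $1.8$.

The bounds survive angular cuts. In the right handed term the scalars are distributed as $\frac12[1-P_2(z)]$, where $P_2$ is the Legendre polynomial. By the addition theorem each decay lepton is distributed as $\frac12[1-\langle P_2(\cos\chi)\rangle P_2(\cos\theta)]$, where $\theta$ is its angle to the beam and $\chi$ its angle to the parent. The density of $\cos\chi$ is proportional to $(1-\beta\cos\chi)^{-2}$, which is convex. Rodrigues' formula and two integrations by parts then give $\langle P_2(\cos\chi)\rangle\ge0$. So each lepton falls within $10^\circ$ of the beam axis with probability at most $1-\cos10^\circ$. Requiring all four to lie outside these cones retains at least $1-4(1-\cos10^\circ)>0.93$ of each bound.

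When the decay to $W^+W^+$ competes, with branching ratio $B_{WW}$, the same results cover the semileptonic signal of Ref.~\cite{cagil}. The cross section for a like sign pair of electrons or muons together with two $W$ bosons is $2b_0B_{ll}B_{WW}\sigma$, which is at least $0.226\,B_{ll}B_{WW}\sigma_{\min}$. When the $W$ mode dominates, $B_{ll}$ is small and the four lepton signal disappears, so the factor $B_{ll}^2$ in Eq.~(\ref{final}) cannot be dropped.

These are Born level results. Initial state radiation, electroweak corrections, $\tau$ identification efficiencies and reducible backgrounds with extra neutrinos are not included, and a sensitivity estimate for a given detector would need them. Within this approximation, if the scalars can be pair produced and decay to leptons, no choice of gauge mixing angles, neutrino masses or CP phases brings the flavor violating signal below Eq.~(\ref{final}).

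\end{document}
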